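\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\shom}{\operatorname{\mathcal{H}\!\mathit{om}}}
\newcommand{\lomega}{\tilde{\omega}}
\newcommand{\tfs}{T\!f\!S_2}

\begin{document}

\title{Duality and normalization via principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

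\begin{abstract}
We give a short proof of Koll\'ar's duality theorem for torsion free, $S_2$ sheaves on noetherian schemes with finite normalization.
\end{abstract}

\maketitle

The dualizing sheaf of a singular curve can be read off from its normalization. Following Rosenlicht, one keeps those rational differentials whose principal parts are orthogonal, under the residue pairing, to the local rings of the curve; see \cite[Chap.IV]{Ser59}. This note shows that the same recipe works in any dimension, with no base field and in the presence of nilpotents. The outcome is a short proof of the main existence theorem of \cite{Kol18}.

As in that paper, $\tfs$ stands for coherent, torsion free and $S_2$. The definitions, including that of the $\tfs$-hull, are recalled in (\ref{tfs.defn}).

\begin{thm}\cite[Thm.2]{Kol18}\label{main.thm}
Let $X$ be a noetherian, $S_2$ scheme and assume that the normalization $\pi:\bar X\to \red X$ is finite. Then $X$ carries a $\tfs$ sheaf $\lomega_X$ such that, for every coherent sheaf $F$, the evaluation map
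$$
j_F:F\to \shom_X\bigl(\shom_X(F,\lomega_X),\lomega_X\bigr)
$$
is the $\tfs$-hull of $F$.
\end{thm}

It follows that $j_F$ is an isomorphism whenever $F$ is $\tfs$. A $\tfs$ sheaf $\lomega_X$ with the latter property is called {\it $\tfs$-dualizing.}

The construction takes one step. Let $I^0$ (resp.\ $I^1$) be the sum of the injective hulls of the residue fields at the points of codimension 0 (resp.\ 1). The sheaf $K$ of rational functions on $\bar X$ sits in $I^0$, and taking principal parts on $\bar X$ gives a residue map $K\to I^1$. Since $I^1$ is injective, this extends to a map $d:I^0\to I^1$. We choose any extension and set
$$
\lomega_X:=\ker\bigl[I^0\stackrel{d}{\longrightarrow} I^1\bigr].
$$
Duality follows from a finiteness and a surjectivity property of $\shom_X(F,d)$. Both can be tested on a single sheaf $F$, and for $F=\pi_*\cO_{\bar X}$ this map is just the principal part map that we started with.

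Two variants of Theorem~\ref{main.thm} are also given in \cite{Kol18}. They follow from the same construction; see Section~\ref{var.sec}.

\begin{thm}\cite[Thm.41]{Kol18}\label{nonS2.thm}
Every noetherian scheme with finite normalization, $S_2$ or not, has a $\tfs$-dualizing sheaf.
\end{thm}

\begin{thm}\cite[Thm.43]{Kol18}\label{iff.thm}
A noetherian, $S_2$ scheme $X$ has a $\tfs$-dualizing sheaf iff
\begin{enumerate}
\item its local rings of dimension 1 have dualizing modules, and
\item $\red X$ is Gorenstein at the codimension 1 points of some dense, open subset.
\end{enumerate}
\end{thm}

\begin{say}[Earlier work]
For equidimensional, $S_1$ subschemes of regular schemes, this kind of duality is due to Hartshorne \cite[Sec.1]{Har07}. The only proof of Theorem~\ref{main.thm} that we know of is Koll\'ar's, which assembles $\lomega_X$ from pieces. The sheaf is first found over a dense, open set, using a recognition criterion for dualizing modules \cite[42, 62, 66]{Kol18}. At each remaining codimension 1 point a dualizing module is then produced. For reduced $X$ this is an $\ext$ computation \cite[58]{Kol18}. In general it is done by descent from the completion, using the structure theorem of Cohen and a theorem of Krull \cite[60]{Kol18}. The pieces are glued, a hull is taken \cite[17]{Kol18}, and biduality is imported from the theory of canonical modules \cite[3.3.10]{BH93}.

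The proof of Theorem~\ref{main.thm} given here needs none of these steps. Its input is the list of facts about injective hulls in (\ref{inj.say}), and the existence of $\tfs$-hulls is part of the output.

The ingredients have a long history. Rosenlicht's description is extended to higher dimensional varieties in \cite[Sec.2]{Rei94}. The closest precedent for our formula is \cite[58]{Kol18}, where the dualizing module of a reduced, 1-dimensional, local scheme is defined as the kernel of a residue map followed by a trace. The complex $I^0\to I^1$ imitates the first two terms of Grothendieck's residual complex \cite{Har66}; for 1-dimensional rings see also \cite{HK71, Mat73}. The induction in (\ref{dev.lem}) is the usual d\'evissage. Related existence and lifting theorems for dualizing complexes are in \cite{Ogo84, Lyu25}, but the schemes in Theorem~\ref{main.thm} need not have a dualizing complex \cite[45.2]{Kol18}. What we add is the global extension of the residue map by injectivity, and the observation that its kernel can be shown to be dualizing by looking at $\pi_*\cO_{\bar X}$ alone.
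\end{say}

\medskip
\noindent{\bf Conventions.} Schemes and rings are noetherian, and sheaves are quasi-coherent. For $x\in X$ we write $(\cO_x,m_x)$ for the local ring, $k(x)$ for the residue field and $\codim x:=\dim \cO_x$.

\section{Torsion free sheaves and injective sheaves}

This section collects the standard material that we need.

\begin{defn}\label{tfs.defn}
For an affine open set $\spec R\subset X$, let $S\subset R$ always denote the complement of the union of the minimal primes $P$. Thus $S^{-1}R=\prod_P R_P$ is an Artin ring. An $R$-module $M$ is {\it torsion} if $S^{-1}M=0$ and {\it torsion free} if $M\to S^{-1}M$ is injective. The latter holds iff all associated primes of $M$ are minimal. These notions globalize, and $\tors(F)$ denotes the largest torsion subsheaf of $F$.

A coherent sheaf $F$ is $\tfs$ if $\depth F_x\geq\min\{2,\codim x\}$ for all $x\in X$, that is,
$$
\ext^i_{\cO_x}\bigl(k(x),F_x\bigr)=0\quad\mbox{for}\quad i<\min\{2,\codim x\}.
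\eqno{(\ref{tfs.defn}.1)}
$$
A map of coherent sheaves $q:F\to F^H$ is a {\it $\tfs$-hull} if $F^H$ is $\tfs$, $\ker q=\tors(F)$, $\supp F^H=\supp\bigl(F/\tors(F)\bigr)$ and $q$ is surjective at all points of codimension $\leq 1$.

\medskip
{\it Warning.} We measure codimension in $X$, as in \cite[8.5 and 14]{Kol18}, rather than in $\supp F$. For torsion free sheaves on an $S_2$ scheme this makes no difference, since $\dim \cO_x/P\geq \depth\cO_x\geq\min\{2,\codim x\}$ for every minimal prime $P\subset\cO_x$ by \cite[1.2.13]{BH93}.
\end{defn}

\begin{lem}\label{hartogs.lem}
Let $G\subset G'$ be sheaves that agree at all points of codimension $\leq 1$. If $G$ is $\tfs$ and $G'$ is torsion free then $G=G'$.
\end{lem}

Proof. Otherwise $G'/G$ has an associated point $x$, and $\codim x\geq 2$. In the exact sequence
$$
\Hom\bigl(k(x),G'_x\bigr)\to \Hom\bigl(k(x),G'_x/G_x\bigr)\to \ext^1\bigl(k(x),G_x\bigr)
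$$
the middle term is nonzero and the outer ones vanish, a contradiction. \qed

\begin{say}[Injective hulls]\label{inj.say}
For the following see \cite{Mat58} or \cite[Secs.3.1--2]{BH93}, and \cite[Sec.II.7]{Har66} for the version on schemes.

(\ref{inj.say}.1) Injective hulls are unique up to isomorphism. Over a principal ideal domain, divisible modules are injective.

(\ref{inj.say}.2) Let $E_x$ be the injective hull of $k(x)$ over $\cO_x$. Each of its elements is killed by a power of $m_x$, and its socle is $k(x)$. If $\cO_x$ is Artin then $M\to\Hom\bigl(\Hom(M,E_x),E_x\bigr)$ is an isomorphism for every finite $\cO_x$-module $M$.

(\ref{inj.say}.3) Let $J(x)$ be the push-forward of $E_x$ by $\spec\cO_x\to X$. Its module of sections over an open set $U$ is $E_x$ if $x\in U$ and 0 otherwise, and $\Hom_X\bigl(F,J(x)\bigr)=\Hom_{\cO_x}(F_x,E_x)$. Any direct sum of sheaves $J(x)$ is injective, and its sections over an affine open set form an injective module.

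\medskip
We work with the two injective sheaves
$$
I^0:=\bigoplus_{\codim x=0}J(x)\quad\mbox{and}\quad I^1:=\bigoplus_{\codim x=1}J(x).
$$
Over an affine open set the elements of $S$ act invertibly on $I^0$, so $I^0$ is torsion free. The associated points of $I^1$ have codimension 1. At a generic point the stalks are $I^0_x=E_x$ and $I^1_x=0$, while $I^1_x=E_x$ if $\codim x=1$.
\end{say}

\section{Duality from a two-term complex}

\begin{defn}\label{good.defn}
Let $X$ be a scheme and $d:I^0\to I^1$ any $\cO_X$-linear map. Set $\lomega:=\ker d$ and $F^*:=\shom_X(F,\lomega)$. For coherent $F$ there is an exact sequence
$$
0\to F^*\to \shom_X(F,I^0)\stackrel{d_F}{\longrightarrow}\shom_X(F,I^1),
\eqno{(\ref{good.defn}.1)}
$$
whose formation commutes with localization. We call a coherent, torsion free sheaf $F$ {\it good} if $F^*$ is coherent and $d_F$ is surjective at every codimension 1 point.
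\end{defn}

\begin{lem}\label{dev.lem}
If there is a good sheaf $A$ whose support is $X$, then every coherent, torsion free sheaf is good.
\end{lem}

Proof. We may assume that $X=\spec R$. Let $M\neq 0$ be a finite, torsion free module. We use induction on the length of $S^{-1}M$ over $S^{-1}R$.

If the length is 1 then $S^{-1}M$ is the residue field at a minimal prime, so it is both a submodule and a quotient of $S^{-1}A$. Clearing denominators gives an injection $M\to A$ and a map $A\to M$ with torsion cokernel. The second map embeds $M^*$ into $A^*$, so $M^*$ is finite. If $\codim x=1$ then, using the first map, any homomorphism $M_x\to E_x$ extends to $A_x$, hence lifts to $I^0_x$. Thus $M$ is good.

If the length is $>1$, intersect $M$ with a proper, nonzero $S^{-1}R$-submodule of $S^{-1}M$. We get an exact sequence $0\to M_1\to M\to M_2\to 0$ where the $M_i$ are torsion free, and good by induction. Since $I^0$ and $I^1$ are injective, the snake lemma gives an exact sequence
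$$
0\to M_2^*\to M^*\to M_1^*\to \coker d_{M_2}\to\coker d_M\to\coker d_{M_1}.
$$
So $M$ is also good. \qed

\begin{prop}\label{dual.prop}
Assume that there is a good sheaf whose support is $X$. Then $\lomega$ is $\tfs$, and $j_F:F\to F^{**}$ is the $\tfs$-hull of $F$ for every coherent sheaf $F$.
\end{prop}

Proof. The sheaf $F^*=\bigl(F/\tors(F)\bigr)^*$ is coherent by (\ref{dev.lem}). Let $x$ be a non-generic point. Some element of $m_x$ acts invertibly on $\shom_X(F,I^0)_x$, so all the functors $\ext^i\bigl(k(x),-\bigr)$ vanish on this module. By (\ref{good.defn}.1) we get that $\Hom\bigl(k(x),F^*_x\bigr)=0$ and
$$
\ext^1\bigl(k(x),F^*_x\bigr)\cong\Hom\bigl(k(x),(\im d_F)_x\bigr)\subset \Hom\bigl(k(x)\otimes F_x,I^1_x\bigr).
$$
The last group is 0 if $\codim x\geq 2$. So the dual of every coherent sheaf is $\tfs$. This applies to $\lomega=\cO_X^*$ and to $F^{**}$.

At a generic point $\lomega_x=E_x$, so $j_F$ is an isomorphism there by (\ref{inj.say}.2). As $F^{**}$ is torsion free, it follows that $\ker j_F=\tors(F)$ and $\supp F^{**}=\supp\bigl(F/\tors(F)\bigr)$. Also, $\coker j_F$ is torsion.

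Finally suppose that $j_F$ is not surjective at a codimension 1 point $x$. Then $(\coker j_F)_x$ has $k(x)$ as a quotient, so there is a nonzero map
$$
\psi:F^{**}_x\to E_x\quad\mbox{such that}\quad \psi\circ j_F=0.
$$
Since $F^{**}$ is good by (\ref{dev.lem}), we can write $\psi=d\circ\phi$ with $\phi:F^{**}_x\to I^0_x$. Then $\lambda:=\phi\circ j_F$ maps $F_x$ to $\ker d=\lomega_x$, that is, $\lambda\in F^*_x$. Evaluation at $\lambda$ is a map $e_\lambda:F^{**}_x\to\lomega_x$, and $e_\lambda\circ j_F=\lambda=\phi\circ j_F$. Since $\coker j_F$ is torsion and $I^0$ is torsion free, $\phi=e_\lambda$. Thus $\psi=d\circ e_\lambda=0$, a contradiction. \qed

\section{Construction of the dualizing sheaf}

It remains to find a map $d$ that has one good sheaf with full support. Let $K$ be the sheaf of rational functions on $\red X$; thus $K(U)$ is the product of the fields $k(x)$ over the generic points $x\in U$. The inclusions $k(x)\subset E_x$ make $K$ a subsheaf of $I^0$.

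For Theorem~\ref{main.thm} the next result is needed only with $G=\cO_X$, $A=\pi_*\cO_{\bar X}$ and $\ker p_x=A_x$ for all $x$.

\begin{prop}\label{constr.prop}
Let $X$ be a scheme, $G$ a $\tfs$ sheaf whose support is $X$ and $A\subset K$ a coherent $\cO_X$-subalgebra. Assume that for every codimension 1 point $x$ there is an $A_x$-linear surjection
$$
p_x:K_x\to \Hom_{\cO_x}(A_x,E_x)
$$
whose kernel is finitely generated, and equals $A_x$ for all but finitely many $x$. Then the conclusion of Theorem~\ref{main.thm} holds for $X$.
\end{prop}

Proof. Over an affine open set, a section $f$ of $K$ has the form $a/s$ where $a$ is a section of $A$ and $s\in S$. Only finitely many height 1 primes contain $s$, so $p_x(f)=0$ for all but finitely many $x$. The $p_x$ therefore add up to an $A$-linear {\it principal part map}
$$
p:K\to\bigoplus_{\codim x=1}\shom_X\bigl(A,J(x)\bigr)=\shom_X(A,I^1),
$$
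whose stalk at a codimension 1 point $x$ is $p_x$. Define the {\it residue map} $K\to I^1$ by $f\mapsto p(f)(1)$. Since $I^1$ is injective, we can extend it to
$$
d:I^0\to I^1.
$$
By (\ref{dual.prop}) it is enough to show that $A$ is good for this $d$.

At a generic point $A_x=k(x)$, and every map $k(x)\to E_x$ lands in the socle. Hence $\shom_X(A,I^0)=K$, where $f\in K$ corresponds to $a\mapsto af$. With this identification $d_A=p$, since
$$
d_A(f)(a)=d(af)=p(af)(1)=p(f)(a).
$$
So $d_A$ is surjective at the codimension 1 points and $A^*=\ker p$.

To see that $\ker p$ is coherent, we may assume that $X=\spec R$. As $G$ is nonzero at each generic point, there is an $R$-linear injection $\iota:K\to S^{-1}G$. After multiplying $\iota$ by an element of $S$, we have $\iota(A)\subset G$, and also $\iota(\ker p_x)\subset G_x$ for the finitely many $x$ where $\ker p_x\neq A_x$. Then $G$ and $G+\iota(\ker p)\subset S^{-1}G$ agree at all points of codimension $\leq 1$. By (\ref{hartogs.lem}) they are equal, so $\ker p$ is isomorphic to a submodule of the finite module $G$. \qed

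\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
We apply (\ref{constr.prop}) with $G:=\cO_X$ and $A:=\pi_*\cO_{\bar X}$. Fix a codimension 1 point $x$ and set $B:=A_x$. It is enough to prove that
$$
K_x/B\cong \Hom_{\cO_x}(B,E_x)\quad\mbox{as $B$-modules.}
\eqno{(\ref{main.pf}.1)}
$$
The ring $B$ is a finite product of semilocal, normal domains of dimension 1, and these are principal ideal domains. So its Jacobson radical is generated by a non-zerodivisor $t$, and $K_x=B[1/t]$. Since $B$ is finite over $\cO_x$, the radical of $m_xB$ is $tB$, and $B/tB$ is a product of finite field extensions $k_i$ of $k:=k(x)$.

Both sides of (\ref{main.pf}.1) are injective $B$-modules. The left one is divisible, and the right one represents the exact functor $\Hom_{\cO_x}(-,E_x)$. On both sides every element is killed by a power of $t$, so each side is the injective hull of its submodule killed by $t$. These submodules are
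$$
t^{-1}B/B\cong \textstyle{\bigoplus_i}\, k_i\quad\mbox{and}\quad \Hom_k(B/tB,k)=\textstyle{\bigoplus_i}\Hom_k(k_i,k).
$$
Counting dimensions over $k$ shows that $\Hom_k(k_i,k)\cong k_i$ as $k_i$-vector spaces. Now (\ref{main.pf}.1) follows from the uniqueness of injective hulls.

If $F$ is $\tfs$ then its hull $j_F$ is an isomorphism by (\ref{hartogs.lem}), so $\lomega_X$ is indeed $\tfs$-dualizing. \qed
\end{say}

\section{Other existence theorems}\label{var.sec}

\begin{say}[Proof of Theorem~\ref{nonS2.thm}]
The support of a $\tfs$ sheaf is a union of irreducible components of $X$, and finite direct sums of $\tfs$ sheaves are $\tfs$. So there is a $\tfs$ sheaf $G$ whose support $Z$ contains the support of every other one. Give $Z$ the scheme structure defined by the ideal of those functions whose germs at the generic points of $Z$ are 0. This ideal kills every $\tfs$ sheaf on $X$. For $x\in Z$ we have
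$$
\min\{2,\dim\cO_{X,x}\}\leq\depth G_x\leq \dim\cO_{Z,x}\leq\dim\cO_{X,x},
$$
hence $X$ and $Z$ have the same $\tfs$ sheaves. The normalization of $Z$ is a union of connected components of $\bar X$, so it is finite. We may thus assume that $X=Z$. The proof of (\ref{main.pf}.1) did not use that $X$ is $S_2$, so (\ref{constr.prop}) applies to $G$ and $A:=\pi_*\cO_{\bar X}$. We conclude by (\ref{hartogs.lem}). \qed
\end{say}

Dualizing modules appear in the statement of Theorem~\ref{iff.thm}, so here we do need their basic properties.

\begin{say}[Dualizing modules in dimension 1]\label{can.say}
Let $R$ be a 1-dimensional, Cohen--Macaulay, local ring with residue field $k$, and $E$ the injective hull of $k$. Set $B:=R/\sqrt{0}$ and let $Q(B)$ be its total ring of fractions. The following can be found in \cite[Secs.3.2--3]{BH93}.

(\ref{can.say}.1) A finite $R$-module $\Omega$ is dualizing iff it is faithful, has depth 1 and $\ext^1_R(k,\Omega)\cong k$.

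(\ref{can.say}.2) If $\Omega$ is dualizing over $R$ then $\omega_B:=\Hom_R(B,\Omega)$ is dualizing over $B$. It is free iff $B$ is Gorenstein, and then $\omega_B\cong B$.

(\ref{can.say}.3) The minimal injective resolution of $\omega_B$ over $B$ is
$$
0\to\omega_B\to Q(B)\to \Hom_R(B,E)\to 0.
$$
\end{say}

\begin{say}[Proof of Theorem~\ref{iff.thm}]
Assume (1--2) and set $G:=\cO_X$, $A:=\cO_{\red X}$. At every codimension 1 point, (\ref{can.say}.3) provides a surjection $p_x:K_x\to\Hom_{\cO_x}(A_x,E_x)$ with finitely generated kernel. Where $A_x$ is Gorenstein, we can choose the kernel to be $A_x$. A dense, open set misses only finitely many codimension 1 points, so (\ref{constr.prop}) and (\ref{hartogs.lem}) give a $\tfs$-dualizing sheaf.

Conversely, let $\lomega_X$ be $\tfs$-dualizing and $x$ a codimension 1 point. Write $(R,m,k)$ for its local ring, $\Omega:=(\lomega_X)_x$ and $M^*:=\Hom_R(M,\Omega)$. Let $H$ be a $\tfs$ sheaf and $M\subset H_x$ a submodule. The sections of $H$ whose image in $H_x/M$ is zero form a coherent subsheaf $F$ with $F_x=M$; more precisely, $F$ is the kernel of the map from $H$ to the push-forward of $H_x/M$ by $\spec R\to X$. The associated points of $H/F$ have codimension $\leq 1$, so $F$ is $\tfs$ by (\ref{tfs.defn}.1). Thus $M=M^{**}$ for every submodule $M$ of $R$ or of $\Omega$.

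In particular $\Hom_R(\Omega,\Omega)=R$, so $\Omega$ is faithful. It has depth 1, hence
$$
m^*/\Omega\cong\ext^1_R(k,\Omega)\neq 0.
$$
Let $\Omega\subset N\subset m^*$ be any intermediate module. Multiplication by a non-zerodivisor in $m$ embeds $N$ into $\Omega$, so $N=N^{**}$. Since $m\subset N^*\subset R$, we get that $N=m^*$ or $N=\Omega$. Therefore $\ext^1_R(k,\Omega)\cong k$, and (\ref{can.say}.1) gives (1).

The coherent sheaf $\shom_X(\cO_{\red X},\lomega_X)$ is locally free over a dense, open subset of $\red X$. Together with (\ref{can.say}.2) this gives (2). \qed
\end{say}

\end{document}
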